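\documentclass[12pt]{article}
\title{On Nevanlinna's problem on zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1929 R. Nevanlinna conjectured a sharp lower bound for the
counting function of the zeros and poles of a meromorphic function of
non-integral order. We prove this bound up to the factor $0.94$
for every order greater than one. The corresponding factor in the
theorem of Miles and Shea (1973) is about $0.9$. The conjecture itself
is not settled here, and an example shows that the coefficient
estimates which we use are not sufficient to settle it.
\end{abstract}

Let $f$ be meromorphic in the plane, of finite non-integral order $\rho$.
In the usual notation of value distribution theory, put
$$N(r)=N(r,0)+N(r,\infty),\qquad
K(f)=\limsup_{r\to\infty}\frac{N(r)}{T(r,f)}.$$
Let $q$ be the integer part of $\rho$, let $S=|\sin\pi\rho|$, and define
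$$k(\rho)=\left\{\begin{array}{ll}
S/(q+S),& q<\rho\leq q+1/2,\\
S/(q+1),& q+1/2\leq\rho<q+1.\end{array}\right.$$
Nevanlinna \cite{N} conjectured that $K(f)\geq k(\rho)$. Equality holds
for the canonical product with zeros $-n^{1/\rho}$, $n=1,2,\ldots$.
\vspace{.1in}

\noindent
{\bf Theorem.} {\em Every meromorphic function of finite non-integral
order $\rho>1$ satisfies}
$$K(f)\geq 0.94\,k(\rho).$$

\noindent
{\em Remark.} This falls short of the conjecture, but it determines
the best constant to within six percent for all orders. Nothing is assumed
about the arguments of the zeros and poles or about regularity of growth.
\vspace{.1in}

\noindent
{\bf Corollary.} {\em Every entire function of finite non-integral
order $\rho>1$ satisfies}
$$\sum_{a\in\overline{\bf C}}\delta(a,f)\leq 2-0.94\,k(\rho).$$

Indeed, an entire function of finite order has
$\sum_{a\neq\infty}\delta(a,f)\leq\delta(0,f')$, see \cite[Chapter 4]{H}.
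Here $\delta(0,f')=1-K(f')$, and $f'$ has the same order as $f$.

The sharp forms of the Corollary and of the Theorem are Problems 1.7
and 1.8 in \cite{HL}. Edrei and Fuchs proved the conjecture for $\rho<1$
in \cite{EF2}, and found a bound of the right order of magnitude for all
$\rho$ in \cite{EF1}. Hellerstein and Williamson \cite{HW} proved it
for entire functions with zeros on a ray. Miles \cite{M} proved it when
$\rho>1$ is sufficiently close to $1$ and $N(r)\sim cr^\rho$.
The best general estimate that we know in the literature is that of
Miles and Shea \cite{MS}. They solved the analogous problem in which
$T(r,f)$ is replaced by the $L^2$ norm of $\log|f(re^{i\theta})|$, and deduced
that $K(f)\geq 0.9\,S/(\rho+1)$. The passage from $L^2$ to $L^1$ costs
a factor which tends to $2\sqrt2/\pi=0.9003\ldots$ when $\rho$ tends to
infinity or to a positive integer.

We use their estimates of Fourier coefficients without change.
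The new step is a weighted replacement for the inequality
$\|u\|_1\leq\|u\|_2$. It rests on the fact that a function bounded by $1$
has only a limited amount of energy in any band of comparable frequencies,
however many frequencies the band contains.
\vspace{.1in}

{\sl Proof of the Theorem.} Multiplication of $f$ by a monomial changes
$N$ and $T$ by $O(\log r)$, so we may assume that $f(0)=1$. Norms and
Fourier coefficients on the circle are taken with respect to
$d\theta/2\pi$. Put $u_r(\theta)=\log|f(re^{i\theta})|$. By Jensen's formula,
\begin{equation}\label{jensen}
2T(r,f)=\|u_r\|_1+N(r).
\end{equation}
Let $c_j(r)$ be the Fourier coefficients of $u_r$, and put
$$g_j=\frac{\rho^2}{|\rho^2-j^2|},\qquad j\in{\bf Z}.$$

\noindent
{\bf Lemma 1.} {\em There are sequences $r_m\to\infty$ and $\epsilon_m\to0$
such that}
$$|c_j(r_m)|\leq\left(g_j+\frac{\epsilon_m}{1+|j|}\right)N(r_m),
\qquad j\in{\bf Z}.$$

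This is the estimate of Miles and Shea \cite{MS}. A proof is included
in the Appendix.

Now define
$$H(x)=\frac{8}{\pi^2}\,\frac{(1+x^2)\cos^2(\pi x/2)}{(1-x^2)^2},
\qquad H(\pm1)=1,$$
and
$$a=\frac15+\frac{32}{5\pi^2}=0.84845\ldots,\qquad
w(x)=\frac{5a}{1+4H(x)}.$$

\noindent
{\bf Lemma 2.} {\em Let $u$ be a real square integrable function on the
circle, with Fourier coefficients $c_j$. Then for every real $\nu>0$}
$$\|u\|_1^2\leq\sum_{j\in{\bf Z}}w(j/\nu)\,|c_j|^2 .$$

{\sl Proof.} Let $\phi={\rm sign}\,u$, with Fourier coefficients $\phi_j$.
Consider the periodic function
$$A(\theta)=\frac12\int_{-\pi/2}^{\pi/2}\phi(\theta+s/\nu)\,e^{-is}\,ds .$$
For every real $\gamma$ we have
$${\rm Re}\,(e^{i\gamma}A(\theta))\leq
\frac12\int_{-\pi/2}^{\pi/2}|\cos(s-\gamma)|\,ds=1,$$
so $|A|\leq1$. The $j$-th Fourier coefficient of $A$ is
$\phi_j\cos(\pi x/2)/(1-x)$, where $x=j/\nu$. We apply Parseval's identity
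to $A$ and average the terms with indices $j$ and $-j$. Since
$|\phi_j|=|\phi_{-j}|$, the result is
$$\sum_jH(j/\nu)|\phi_j|^2\leq 8/\pi^2.$$
Together with $\sum|\phi_j|^2\leq1$, this gives
$\sum|\phi_j|^2/w(j/\nu)\leq1$. It remains to apply the Cauchy--Schwarz
inequality to $\|u\|_1=\sum c_j\overline{\phi_j}$. Lemma 2 is proved.
\vspace{.1in}

The function $w$ is bounded, so (\ref{jensen}) and the two lemmas give
\begin{equation}\label{main}
K(f)\geq\frac{2}{1+B},\qquad\mbox{where}\quad
B^2=\sum_jw(j/\nu)\,g_j^2 .
\end{equation}
It is therefore enough to find, for each $\rho$, a number $\nu$ such that
\begin{equation}\label{goal}
1+B\leq\tau(\rho),\qquad \tau(\rho)=\frac{2}{0.94\,k(\rho)}.
\end{equation}
We take $\nu=2$ when $1.3\leq\rho\leq1.75$, and $\nu=\rho$ otherwise.
Note that $2/0.94=2.127659\ldots$.
\vspace{.2in}

\noindent
{\bf An estimate of the weight}. Put $z=x^2-1$. We claim that
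\begin{equation}\label{weight}
\frac{w(x)}{a}\leq\left\{\begin{array}{ll}
1+z^2/5,&|x|\leq1,\\
1+\min\{z^2/8,\,4\},&|x|\geq1.\end{array}\right.
\end{equation}
The product expansion of the cosine gives
$$H(x)=\left(1+\frac z2\right)\prod_{l=1}^\infty
\left(1-\frac{z}{4l(l+1)}\right)^2 .$$
Recall that $\prod(1-t_l)\geq1-\sum t_l$ if the numbers $t_l\leq1$ all have
the same sign. As $\sum_{l\geq2}1/(4l(l+1))=1/8$, we obtain for
$-1\leq z\leq8$ and $v=z/8$
\begin{equation}\label{poly}
H(x)\geq(1+4v)(1-v)^4=1-10v^2+20v^3-15v^4+4v^5 .
\end{equation}

If $-1\leq z\leq0$, then (\ref{poly}) gives $H\geq1-12.8v^2=1-z^2/5$. Hence
$$a/w\geq1-4z^2/25\geq(1+z^2/5)^{-1}.$$
If $0\leq z\leq\sqrt{32}$, then (\ref{poly}) gives
$$(1+4H)(1+z^2/8)\geq5+4v^3(20-95v+164v^2-120v^3+32v^4).$$
Write $v=(1+s)/2$, so that $s\leq\sqrt2-1<3/7$. The last bracket equals
$$\frac12-\frac52s+8s^2-7s^3+2s^4\geq\frac12-\frac52s+5s^2>0,$$
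and thus $w/a\leq1+z^2/8$. Finally, $w/a\leq5$ everywhere, because
$H\geq0$. This proves (\ref{weight}).
\vspace{.2in}

\noindent
{\bf Orders outside the interval $(1.3,\,1.75)$}. Take $\nu=\rho$.
For $x=j/\rho$ we have $g_j^2=1/z^2$, so (\ref{weight}) implies
$$B^2\leq a\left(\sum_jg_j^2+E\right),\qquad
E=\frac{3}{40}(2q+1)+\sum_j\chi(j/\rho),$$
where $\chi(x)=\min\{1/8,\,4(x^2-1)^{-2}\}$. The function $\chi$ is even and
non-increasing for $x\geq0$. With $x_0=(1+\sqrt{32})^{1/2}$ we have
$$\int_{-\infty}^\infty\chi(x)\,dx=\frac{x_0}{4}+\frac{x_0}{\sqrt2}
-2\log\frac{x_0+1}{x_0-1}<0.834 .$$
Thus $\sum\chi(j/\rho)\leq1/8+0.834\rho$, and
\begin{equation}\label{E}
E\leq0.834\rho+0.15q+0.2 .
\end{equation}
The numbers $g_j$ are the moduli of the Fourier coefficients of
$(\pi\rho/S)\cos\rho\theta$, $|\theta|\leq\pi$. Therefore
$$S^2\sum_jg_j^2=\frac{\pi^2\rho^2}{2}+\frac{\pi\rho}{4}\sin2\pi\rho .$$
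Put $\alpha=\pi\sqrt{a/2}=2.046206\ldots$. Using
$\sqrt{\rho^2+2\rho\eta}\leq\rho+\eta$, we get
\begin{equation}\label{SB}
SB\leq\alpha\left(\rho+\frac{\sin2\pi\rho}{4\pi}
+\frac{ES^2}{\pi^2\rho}\right).
\end{equation}

Suppose first that $\rho=q+x/\pi$ with $0<x\leq\pi/2$, so that $S=\sin x$.
The expression
$$\frac{x}{\sin x}+\frac{\cos x}{2}=
\int_0^\infty\frac{dt}{1+2t\cos x+t^2}+\frac{\cos x}{2}$$
is a convex function of $\cos x\in[0,1]$, with values $\pi/2$ and $3/2$
at the endpoints. So it does not exceed $\pi/2$, which means that
$$\rho+\frac{\sin2\pi\rho}{4\pi}\leq q+\frac S2 .$$
By (\ref{E}) we have $E/\rho\leq1.184$, and (\ref{SB}) yields
$$S(1+B)\leq2.0463\,q+2.0232\,S+0.246\,S^2 .$$
For (\ref{goal}) it suffices that the right side be at most
$2.1276\,(q+S)$, and this follows from
$$0.246\,S^2-0.104\,S\leq0.081\,q .$$
The left side is at most $0.142$, so the inequality holds for $q\geq2$.
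If $q=1$ and $\rho\leq1.3$, then $S\leq0.81$, the left side is less than
$0.078$, and the inequality holds again.

Suppose next that $\rho=q+1/2+y/\pi$ with $0\leq y<\pi/2$, and that
$\rho\geq1.75$. Then $S=\cos y$. Also $\rho\geq1+3q/4$, so (\ref{E})
gives $E/\rho\leq1.034$. By (\ref{SB}),
$$S(1+B)\leq\alpha(q+1)+F(y),$$
where
$$F(y)=\cos y+0.2144\cos^2y+
\frac\alpha\pi\left(y-\frac{\sin2y}{4}-\frac\pi2\right).$$
Now (\ref{goal}) will follow from
\begin{equation}\label{F}
F(y)\leq0.0814\,(q+1).
\end{equation}
With $s=\sin y$ we have
$$F'(y)\leq0.326+0.652\,s^2-s-0.4288\,s\cos y .$$
The sum of the first three terms is negative for $1/2\leq s\leq1$,
so $F$ decreases on $[\pi/6,\pi/2]$. On $[0,\pi/6]$ we use
$\cos y\geq\sqrt3/2$ and $3y/\pi\leq s\leq y$ to get
$F'(y)\leq0.326-1.308\,y+0.652\,y^2$. On this interval it follows that
$$F(y)-F(0)\leq0.326\,y-0.54\,y^2<0.05 .$$
As $F(0)<0.192$, we have $F<0.242$ on $[0,\pi/2]$. This proves (\ref{F})
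for $q\geq2$. If $q=1$, then $y\geq\pi/4$, and (\ref{F}) follows from
$F(y)\leq F(\pi/4)<0.141$.
\vspace{.2in}

\noindent
{\bf Orders between $1.3$ and $1.75$}. Take $\nu=2$. We have $w(0)=1$,
and the values $w(j/2)$ for $j=1,\ldots,5$ are less than
$$0.922,\quad0.849,\quad0.971,\quad1.515,\quad2.975 .$$
For $j\geq6$ we use $w\leq5a$ and $g_j\leq(6/j)^2g_6$. Since
$5a\sum_{j\geq6}(6/j)^4<10.85$, we obtain $B\leq b(\rho)$, where
\begin{eqnarray*}
b(\rho)^2&=&1+2\,(0.922\,g_1^2+0.849\,g_2^2+0.971\,g_3^2\\
&&\qquad{}+1.515\,g_4^2+2.975\,g_5^2+10.85\,g_6^2).
\end{eqnarray*}
Each $g_j$ is a positive convex function of $\rho\in(1,2)$. So $b$ is convex,
and lies below its chords.

The function $\tau$ is continuously differentiable on $(1,2)$, and
$$\tau''(\rho)=\frac{\kappa\pi^2}{0.94}\,\frac{2-S^2}{S^3},$$
where $\kappa=2$ for $\rho<3/2$ and $\kappa=4$ for $\rho>3/2$.
Consider an interval of length $h$ which lies on one side of $3/2$.
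There $\tau$ is below its chord by at most $d=h^2\max\tau''/8$, and the maximum
is attained at the endpoint farther from $3/2$. Hence (\ref{goal}) holds on
the whole interval if $\tau-1-b\geq d$ at both endpoints.

In the following table $1+b$ and $d$ are rounded up, $\tau$ is rounded down,
and $d$ refers to the interval between the given row and the next one.
$$\begin{array}{c|c|c|c}
\rho&1+b&\tau&d\\ \hline
1.30&4.634&4.757&0.067\\
1.40&4.253&4.364&0.034\\
1.50&4.199&4.255&0.009\\
1.54&4.261&4.289&0.010\\
1.58&4.376&4.393&0.012\\
1.62&4.558&4.576&0.016\\
1.66&4.824&4.855&0.022\\
1.70&5.204&5.259&0.007\\
1.72&5.451&5.522&0.021\\
1.75&5.917&6.017&
\end{array}$$
The condition is satisfied on each of the nine intervals. So (\ref{goal})
holds for all non-integral $\rho>1$, and the Theorem is proved.
\vspace{.2in}

The only information about $u_r$ that we used is a bound for the moduli
of its Fourier coefficients. Such information cannot lead to the factor
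$0.98$, whatever inequality takes the place of Lemma 2.
\vspace{.1in}

\noindent
{\bf Example.} Let $\rho=3/2$, so that $k(\rho)=1/2$. Let $\phi=1$ for
$|\theta|<2\pi/3$ and $\phi=-1$ on the rest of the circle. Then $\phi_0=1/3$,
and $\phi_j=2\sin(2\pi j/3)/(\pi j)$ for $j\neq0$. The real function $u$ with
Fourier coefficients $g_j\,{\rm sign}\,\phi_j$ satisfies
$$\|u\|_1\geq\sum_jg_j|\phi_j|\geq\frac13+\frac{2\sqrt3}{\pi}
\left(g_1+\frac{g_2}{2}+\frac{g_4}{4}+\frac{g_5}{5}+\frac{g_7}{7}\right)>3.1 .$$
So any constant $B$ for which the inequalities $|c_j|\leq g_j$ imply
$\|u\|_1\leq B$ has $2/(1+B)<0.976\,k(3/2)$. We do not assert that $u$
comes from a meromorphic function, and this is not a counterexample to the
conjecture.
\vspace{.2in}

\noindent
{\bf Appendix}.
{\sl Proof of Lemma 1.} We follow the method of \cite{MS}. By Hadamard's
theorem, $f$ is a quotient of two products of Weierstrass factors $E_q$,
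multiplied by $e^P$ with $\deg P\leq q$. As $\rho$ is not an integer,
$N$ has order $\rho$.

Fix $\epsilon>0$ smaller than half the distance from $\rho$ to the integers.
There are arbitrarily large $r$ (P\'olya peaks) such that
\begin{equation}\label{peak}
N(r)\geq r^{\rho-\epsilon},\qquad
N(re^s)\leq N(r)\,e^{\rho s+\epsilon|s|},\quad s\in{\bf R}.
\end{equation}
Indeed, the continuous function $\psi(t)=N(t)t^{\epsilon-\rho}$ vanishes
near $0$ and is unbounded, while $\psi(t)t^{-2\epsilon}\to0$ at infinity.
Take a large $t_0$ with $\psi(t_0)=\max_{t\leq t_0}\psi(t)\geq1$, and let $r$
maximize $\psi(t)t^{-2\epsilon}$ on $[t_0,\infty)$. Then
$\psi(t)\leq\psi(r)$ for $t\leq r$, and
$\psi(t)\leq\psi(r)(t/r)^{2\epsilon}$ for $t\geq r$. This is (\ref{peak}).

Jensen's formula gives $|c_0(r)|\leq N(r)$, and
$c_{-j}=\overline{c_j}$, so let $j\geq1$. If $|\zeta|=re^s$, the $j$-th Fourier
coefficient of $\log|E_q(re^{i\theta}/\zeta)|$ has modulus
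$$\frac{\max\{\sinh(-js),0\}}{j}\quad\mbox{for }j\leq q,\qquad
\frac{e^{-j|s|}}{2j}\quad\mbox{for }j>q .$$
We sum over the zeros and poles, integrate twice by parts, and use
(\ref{peak}). For $j\leq q$ this gives
\begin{eqnarray*}
|c_j(r)|&\leq&O(r^q)+N(r)+j\int_0^\infty N(re^{-s})\sinh js\,ds\\
&\leq&\left(\frac{(\rho-\epsilon)^2}{(\rho-\epsilon)^2-j^2}+o(1)\right)N(r)
\end{eqnarray*}
as $r\to\infty$ through the peaks. For $j>q$ it gives
\begin{eqnarray*}
|c_j(r)|&\leq&\frac j2\int_{-\infty}^\infty N(re^s)e^{-j|s|}\,ds-N(r)\\
&\leq&\left(\frac{j}{2(j-\rho-\epsilon)}+\frac{j}{2(j+\rho-\epsilon)}-1
\right)N(r).
\end{eqnarray*}
When $r$ is large, the factor in front of $N(r)$ is $g_j+O(\epsilon/j)$
in both cases, with a constant depending only on $\rho$.
Letting $\epsilon\to0$ we obtain the lemma.

\end{document}
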